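# Gap probabilities of the elliptic tiling ensemble and the elliptic Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knizel expressed the gap probabilities of the $q$-Hahn ensemble through the $q$-Painlevé equation of type $E_6^{(1)}$. Dzhamay and Knizel extended this to the $q$-Racah ensemble and type $E_7^{(1)}$. We prove the corresponding theorem for the ensemble of elliptically weighted lozenge tilings, of which both are limits. The equation is the elliptic Painlevé equation of type $E_8^{(1)}$, the top of Sakai's classification. The result covers the full generating function of the number of particles beyond a point. We also give a form of the recurrence that never divides by zero for positive ensembles, and a version for any number of intervals.

## 1. Introduction

Let $D(s)$ be the probability that a discrete ensemble has no particle to the right of $s$. Borodin [Bo] and Borodin–Boyarchenko [BB] computed $D(s)$ by discrete Painlevé equations for several classical weights. Arinkin and Borodin [AB] identified gap probabilities with $\tau$-functions of difference connections.

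Knizel [K] expressed $D(s+1)D(s-1)/D(s)^2$ for the $q$-Hahn ensemble through $q$-$P(E_6^{(1)})$. The strongest result of this kind known to me is that of Dzhamay and Knizel [DK], for the $q$-Racah ensemble and $q$-$P(E_7^{(1)})$. Recently Selemenchuk [Se] treated Christoffel transforms of even weights.

The $q$-Racah weight is the top of the Askey scheme, but the tiling model goes further. Borodin, Gorin and Rains [BGR] introduced elliptic weights on lozenge tilings of a hexagon. The particles on a vertical line then follow the discrete elliptic Selberg density; see Betea [Be]. For this ensemble we prove the following.

1. The gap probabilities satisfy an explicit recurrence driven by the elliptic Painlevé equation [Sa]. For generic parameters the orbit avoids all points of indeterminacy (Theorem 1).
2. The same equation governs $\mathbb E\,\xi^{\#\{\text{particles}>s\}}$, and $\xi$ enters only through the initial data. This function determines the law of the $k$-th largest particle for every $k$. The papers [K, DK] treat $\xi=0$.
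3. In other coordinates, the recurrence is nonsingular for every positive ensemble and every $\xi\ge0$ (Theorem 2).
4. There is a closed matrix recurrence for any number of intervals (Theorem 3).

**Related work and methods.** Rains [R1] proved that the eight-parameter elliptic Selberg integral with $t=q$ is a $\tau$-function of the elliptic Painlevé equation, and built the associated linear difference equation in [R2]. For $\xi=0$, $D(s)$ is formally a terminating case of that integral, so this is the equation one expects. The new content is the explicit recurrence in $s$, its initial data and nondegeneracy, and its extension to general $\xi$ and several intervals.

Sections 3 and 4 adapt the discrete Riemann–Hilbert method of [BB] to the symmetric difference equations of [R2, OR]. We use the form of the Painlevé equation due to Noumi, Tsujimoto and Yamada [NTY], who also constructed terminating hypergeometric solutions. Our proofs rely only on linear algebra and classical facts about elliptic functions.

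## 2. Results

### Theta functions

Fix a lattice $\Lambda\subset\mathbb C$. Let $[x]$ be its Weierstrass $\sigma$-function, possibly multiplied by $\exp(\mathrm{const}\cdot x^2)$. Write
$$[x\pm y]=[x+y][x-y],\qquad h=\tfrac12,\qquad \varphi^\vee(y)=\varphi(-y).$$

A meromorphic function $\varphi$ has *type* $(m,c)$ if $\varphi(y)/([y]^{m-1}[y-c])$ is $\Lambda$-periodic. Types add under multiplication. Let $\Theta_m(c)$ be the space of entire functions of type $(m,c)$. It is zero for $m<0$. For $m\geq1$ it has dimension $m$ and consists of the constant multiples of products $\prod_{i=1}^m[y-c_i]$ with $\sum c_i=c$.

Let $E_d$ be the space of even elements of $\Theta_{2d}(0)$. These are the forms of degree $d$ in $\theta_1=[x]^2$ and $\theta_2=[x]^2\wp(x)$, and
$$[x\pm y]=\theta_1(x)\theta_2(y)-\theta_2(x)\theta_1(y).$$
The odd elements of $\Theta_6(0)$ form the space $[2y]E_1$.

For a half-period $\omega\in\frac12\Lambda$, define $\eta$ by $[x+2\omega]=\pm e^{\eta(x+\omega)}[x]$, and put $\varepsilon^c=e^{-c\eta}$. If $\varphi$ has type $(m,c)$ with $m$ even and is regular at $\omega$, then
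$$\varphi(\omega)=\varepsilon^c\varphi(-\omega).\tag{2.1}$$

### The ensemble

Fix integers $1\le n<N$ and complex numbers $b_1,\dots,b_6$ with
$$b_1+\dots+b_6=2n,\qquad b_1+b_2=N.$$
Put $B(y)=\prod_r[y-b_r]$. The *sites* are $z_i=-b_1+i-h$ for $1\le i\le N$; they form a set $X$. The *cuts* form the set $Y=\{-b_1,1-b_1,\dots,b_2\}$, and $Y^\circ$ is $Y$ without its endpoints. Sites and cuts are ordered by their real differences. We always assume
$$[k]\ne0\ \ (1\le k\le N),\qquad [y+y']\neq0\ \ (y,y'\in Y),\qquad B(y)B(-y)\ne0\ \ (y\in Y^\circ).\tag{H1}$$

Define $\rho$ on $X$ by $\rho(z_1)=1$ and
$$B(-y)\rho(y+h)=B(y)\rho(y-h),\qquad y\in Y^\circ.\tag{2.2}$$
Put $w(z)=[2z]\rho(z)$. For $S\subset X$ and $\chi:X\to\mathbb C$, set
$$W(S)=\prod_{\{z,z'\}\subset S}[z\pm z']^2\prod_{z\in S}w(z),\qquad \tau[\chi]=\sum_{|S|=n}W(S)\prod_{z\in S}\chi(z).$$

We assume $\tau[1]\neq0$. The *elliptic ensemble* gives each $n$-set $S$ the mass $W(S)/\tau[1]$. This is the discrete elliptic Selberg density of [Be] in additive notation, with multiplicative parameters $q^{h-b_r}$.

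We call the ensemble *positive* if all masses are positive and $\wp(z_1),\dots,\wp(z_N)$ lie in this cyclic order on a circle or line. Section 7 gives examples.

Put $D[\chi]=\tau[\chi]/\tau[1]$. When $\tau[\chi]\ne0$, put
$$K_\chi(x,x')=\frac1{\tau[\chi]}\sum_{|S|=n-1}W(S)\prod_{t\in S}\chi(t)[x\pm t][x'\pm t].\tag{2.3}$$

Fix $\xi\in\mathbb C$. For a cut $s$, let $\chi_s$ equal $1$ to the left of $s$ and $\xi$ to the right. Write $K_s=K_{\chi_s}$ and
$$D(s)=D[\chi_s]=\mathbb E\,\xi^{\#\{\text{particles}>s\}}.$$
For $\xi=0$ this is the gap probability, and it vanishes for $s<s_0:=n-b_1$.

Call $s\in Y^\circ$ *regular* if
$$D(s-1),\quad D(s),\quad D(s+1),\quad K_s(s+h,s-h)$$
are all nonzero. When $(\xi,s)=(0,s_0)$, we omit the condition on $D(s-1)$.

### The Painlevé equation

Put $\nu=n-b_6$ and
$$(v_1,\dots,v_8)=(b_1,\dots,b_5,-b_6,\nu,\nu-1),$$
$$U(y)=\prod_{i=1}^8[y-v_i],\qquad V(y)=\prod_{i=1}^6[y-v_i].$$

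The unknowns are nonzero functions $f_s\in\Theta_2(\nu-s)$ and $g_s\in\Theta_2(\nu+s)$, each taken up to a scalar. Thus $(f_s,g_s)\in\mathbb P^1\times\mathbb P^1$. The equations are
$$f_s(x)f_{s+1}(x)\,U(x')=f_s(x')f_{s+1}(x')\,U(x),\quad\text{where } g_s\propto[y-x][y-x'],\tag{2.4}$$
$$g_s(x)g_{s+1}(x)\,U(x')=g_s(x')g_{s+1}(x')\,U(x),\quad\text{where } f_{s+1}\propto[y-x][y-x'].\tag{2.5}$$
If $[x-x']=0$, one divides the difference of the two sides by $[x-x']$ and takes the limit with $x+x'$ fixed.

This is the elliptic Painlevé equation of [NTY, Theorem 1], written additively. Its parameters are $\kappa_1=\nu-s$, $\kappa_2=\nu+s$ and the eight points $v_i$, and they satisfy $2\kappa_1+2\kappa_2-\sum v_i=1$. In [NTY] the coordinate on the curve is shifted by one unit at each step. We have undone that shift so that the $v_i$ stay fixed.

For $\varphi=[y-x][y-x']$ and a function $\psi$ having no common zero with $\varphi$, put
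$$\Psi_s(\varphi,\psi)=\frac1{[x-x']}\left(\frac{V(x)[s\pm x']}{\psi(x)}-\frac{V(x')[s\pm x]}{\psi(x')}\right),$$
again read as a limit if $[x-x']=0$. For statements about $f_s,g_s$ we also assume
$$[b_i+b_j]\ne0\ \ (\text{all }i,j),\qquad [b_i-b_j]\neq0\ \ (i\ne j),\qquad[\nu\pm s]\ne0\ \ (s\in Y^\circ).\tag{H2}$$

**Theorem 1.** *To each regular cut $s$ one can attach a point $(f_s,g_s)$ with the following properties.*

*(a) If $s$ and $s+1$ are regular, then (2.4) and (2.5) hold.*

*(b) Normalize each of $f_s,g_s$ to the form $[y-x][y-x']$. If they have no common zero, then*
$$\boxed{\ \frac{D(s+1)D(s-1)}{D(s)^2}=-\frac{[2s]^2\,\Psi_s(f_s,g_s)\,\Psi_s(g_s,f_s)}{B(s)B(-s)}\ }\tag{2.6}$$

*(c) Let $n\ge2$. For $(\Lambda,b)$ outside a proper analytic subset of the parameter space, the following holds for $\xi=0$ and for all but finitely many other $\xi$. In the range $s_0\le s\le b_2-2$, every cut is regular, $f_s$ and $g_s$ have no common zero, and (2.4)–(2.5) determine each point uniquely from the previous one.*

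The next theorem needs neither (H2) nor generic parameters.

**Theorem 2.** *To each regular cut $s$ one can attach $G_s\in\Theta_6(-2s)$ and a nonzero $F_s\in E_1$ with the following properties.*

*(a) We have*
$$\frac{D(s+1)D(s-1)}{D(s)^2}=1-\frac{G_s(s)G_s(-s)}{B(s)B(-s)}.\tag{2.7}$$

*(b) If $s$ and $s+1$ are regular, then $F_s(s)F_s(s+1)\neq0$, and there are $C_s\in E_1$ and $c_s\ne0$ with*
$$[y-s][y-s-1]G_{s+1}(y)-[y+s][y+s+1]G_s(-y)=[2y]F_s(y)C_s(y+h),\tag{2.8}$$
$$B(y)B(-y)-G_{s+1}(y)G_{s+1}(-y)=c_s[2y]^2F_s(y)F_{s+1}(y).\tag{2.9}$$

*(c) Suppose the ensemble is positive. If $\xi>0$, every $s\in Y^\circ$ is regular. If $\xi=0$, every $s\in Y^\circ$ with $s\ge s_0$ is regular.*

These equations form a recurrence. Evaluating (2.8) at $y=s$ and $y=s+1$ determines $C_s$, because $\dim E_1=2$. Then (2.8) gives $G_{s+1}$, and (2.9) gives $F_{s+1}$ up to a scalar, which does not affect later steps.

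For several intervals we allow arbitrary $\chi$. Given $s\in Y^\circ$, let $\chi^{s+}$ be $\chi$ with its value at $s+h$ replaced by $\chi(s-h)$. Let $\chi^{s-}$ be $\chi$ with its value at $s-h$ replaced by $\chi(s+h)$. For a step function, these operations move one jump by one unit.

**Theorem 3.** *Suppose $D[\chi]\ne0$. There is a $2\times2$ matrix $A_\chi(y)$ of type $(6,0)$, defined up to constant conjugation, with the following properties.*

*(a) $A_\chi(-y)=\operatorname{adj}A_\chi(y)$ and $\det A_\chi(y)=B(y)B(-y)$. Its poles are simple and lie in $\pm s+\Lambda$, where $s$ runs over the jumps of $\chi$.*

*(b) For $s\in Y^\circ$, write $A_\chi(y)=A_{-1}/(y-s)+A_0+O(y-s)$. Then*
$$\frac{D[\chi^{s+}]\,D[\chi^{s-}]}{D[\chi]^2}=\frac{\det A_0}{B(s)B(-s)}.$$

*(c) If $\det A_0\neq0$, put $M_s=-A_{-1}A_0^{-1}$ and*
$$R(x)=I+\big(\zeta(x-s-h)-\zeta(x+s+h)\big)M_s,$$
*where $\zeta$ is the Weierstrass zeta function. Then*
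$$A_{\chi^{s+}}(y)=R(y+h)A_\chi(y)R(y-h)^{-1}.$$

*(d) Suppose $M_s$ and $M_t$ are defined, with $s\ne t$. Let $\chi^{s+,t+}$ be obtained by making both replacements simultaneously. Then*
$$\frac{D[\chi^{s+,t+}]\,D[\chi]}{D[\chi^{s+}]\,D[\chi^{t+}]}=1+\frac{[2s+1][2t+1]}{[s+t+1]^2[s-t]^2}\operatorname{tr}(M_sM_t).$$

*The same holds with any even number $2d$ of parameters $b_r$, subject to the same two constraints. The type of $A_\chi$ is then $(2d,0)$.*

**Proposition 4 (initial data).** *Assume that the cut $s$ in each case below is regular.*

*(a) Let $\xi=0$ and $s=s_0$. Put*
$$\Pi(x)=\prod_{i\le n}[x\pm z_i],\qquad \ell_i(x)=\prod_{j\le n,\,j\ne i}\frac{[x\pm z_j]}{[z_i\pm z_j]}.$$
*Then $K_s(x,x')=\sum_{i\le n}\ell_i(x)\ell_i(x')/w(z_i)$, and*
$$D(s)=\frac{W(\{z_1,\dots,z_n\})}{\tau[1]},\qquad \frac{D(s+1)}{D(s)}=1+w(z_{n+1})K_s(z_{n+1},z_{n+1}).$$
*With $H(y)=B(y)[y-s][y+s+1]K_s(s+h,y+h)/\Pi(y-h)$, we have*
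$$G_s=[y-b_1]\prod_{r=2}^6[y+b_r],\qquad F_s\propto\frac{H(y)-H(-y)}{[2y]}.$$
*Under (H2), $f_s\propto[y-b_1][y+b_6]$, and $g_s$ is determined up to a scalar by*
$$g_s(b_j)=\frac{[2b_j]F_s(b_j)}{\prod_{r=2}^5[b_j+b_r]},\qquad 2\le j\le5.$$

*(b) Let $\xi\neq0$ and $s=1-b_1$. Let $K$ be the kernel for $\chi\equiv1$, and put $d=\xi+(1-\xi)w(z_1)K(z_1,z_1)$. Then $D(s-1)=\xi^n$ and $D(s)=\xi^{n-1}d$. The function $G_s$ is determined by*
$$G_s(b_1)=0,\qquad G_s(-s)=\frac{(1-\xi)[1]B(s)K(z_1,z_2)}d,$$
*and its values (5.4) at the half-periods. Finally, $F_s\propto(BB^\vee-G_sG_s^\vee)/([2y]^2[y\pm b_1])$.*

## 3. A discrete Riemann–Hilbert problem

Fix $\chi$ with $\tau[\chi]\ne0$. Put $\rho_\chi=\chi\rho$ on $X$ and $\rho_\chi=0$ elsewhere. For $u,v\in\mathbb C^2$ write $\langle u,v\rangle=\det(u,v)$.

We repeatedly use the following *residue rule*. An odd elliptic function has equal residues at $x$ and $-x$. So if it has no poles at half-periods, its residues at representatives of the pairs $\pm x$ sum to zero.

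Let $\mathbf e(x)=(\theta_1^{n-1-i}\theta_2^i)_{0\le i<n}$, a basis of $E_{n-1}$. By Vandermonde's formula,
$$\det(\mathbf e(x_1),\dots,\mathbf e(x_n))=\prod_{i<j}[x_i\pm x_j].$$
Put $\Gamma=\sum_z\chi(z)w(z)\mathbf e(z)\mathbf e(z)^T$. The Cauchy–Binet formula, applied to $\Gamma+\lambda\,\mathbf e(x')\mathbf e(x)^T$, gives
$$\tau[\chi]=\det\Gamma,\qquad K_\chi(x,x')=\mathbf e(x)^T\Gamma^{-1}\mathbf e(x').$$
Hence $K_\chi$ is the reproducing kernel of $E_{n-1}$ for the nondegenerate bilinear form with weight $\chi w$. Also, adding $m(z)$ to $\rho_\chi(z)$ at the sites of a set $J$ multiplies $\tau$ by
$$\det\big(\delta_{zz'}+m(z)[2z]K_\chi(z,z')\big)_{z,z'\in J}.\tag{3.1}$$

**Lemma 5.** *There are even $\mathbb C^2$-valued functions $P,Q$, unique up to a common factor in $SL_2(\mathbb C)$, such that:*

- *the entries of $P$ lie in $E_n$;*
- *$Q$ has type $(-2n,0)$ and at most simple poles, all in $\pm X+\Lambda$;*
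- *$\operatorname{Res}_zQ=\rho_\chi(z)P(z)$ for $z\in X$, and $\langle P,Q\rangle=1$.*

*The vector $P(x)$ never vanishes, and*
$$\langle P(x),P(x')\rangle=[x\pm x']K_\chi(x,x').\tag{3.2}$$

*Proof.* Consider scalar pairs $(p,q)$ with the stated parity, types, poles and residues. Since $q\prod_{z\in X}[x\pm z]\in E_{N-n}$, they form a space of dimension at least $(n+1)+(N-n+1)-N=2$.

Fix $x_0\notin(\pm X+\Lambda)\cup\frac12\Lambda$, and suppose $p(x_0)=q(x_0)=0$. For $r\in E_{n-1}$, apply the residue rule to $[2x]r(x)q(x)/[x\pm x_0]$. It shows that $p/[x\pm x_0]\in E_{n-1}$ is orthogonal to every $r$. So $p=0$. Then $q\in\Theta_{-2n}(0)=0$.

Thus evaluation at $x_0$ is an isomorphism onto $\mathbb C^2$. A basis of pairs gives $P$ and $Q$. The elliptic function $\langle P,Q\rangle$ has no poles and is nonzero at $x_0$, so we can normalize it to $1$. If $P$ vanished at a point, $Q$ would be regular there, contradicting $\langle P,Q\rangle=1$.

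Finally, apply the residue rule to $t\mapsto[2t]r(t)\langle P(x),Q(t)\rangle/[x\pm t]$. It gives
$$\sum_z\chi(z)w(z)r(z)\frac{\langle P(x),P(z)\rangle}{[x\pm z]}=r(x).$$
The quotient lies in $E_{n-1}$ in each variable, so it is the reproducing kernel. ∎

For a site $z$, put $k(z)=[2z]K_\chi(z,z)$. As $x\to z$,
$$\frac{\langle P(x),P(z)\rangle}{x-z}\to k(z),\qquad \langle P(z),Q(x)\rangle\to1-\rho_\chi(z)k(z).\tag{3.3}$$
The first limit is (3.2). The second follows from it and $\langle P(z),Q(x)\rangle=1-\langle P(x)-P(z),Q(x)\rangle$.

**Lemma 6.** *Add $m$ to $\rho_\chi(z)$ at one site $z$, and suppose $r=1+mk(z)\neq0$. Put $u=P(z)$ and*
$$Mv=\frac mr\langle u,v\rangle u,\qquad R(x)=I+\big(\zeta(x-z)-\zeta(x+z)\big)M.$$
*Then $(RP,RQ)$ is the pair for the new weight, and $(RP)(z)=u/r$.*

*Proof.* The matrix $R$ is even and elliptic, with determinant $1$. By (3.3), $RP$ is regular at $z$, with value $(1-mk(z)/r)u=u/r$. Likewise $RQ$ has at most a simple pole at $z$, with residue
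$$\Big(\rho_\chi(z)+\frac mr\big(1-\rho_\chi(z)k(z)\big)\Big)u=(\rho_\chi(z)+m)\frac ur.$$
The other residue conditions are preserved. ∎

## 4. Proof of Theorem 3

Define $A=A_\chi$ by
$$A(y)P(y-h)=B(y)P(y+h),\qquad A(y)Q(y-h)=B(-y)Q(y+h).\tag{4.1}$$
Explicitly,
$$A(y)v=B(y)\langle v,Q(y-h)\rangle P(y+h)+B(-y)\langle P(y-h),v\rangle Q(y+h).\tag{4.2}$$

**(a)** The functions $P(y\pm h)$ have type $(2n,\mp n)$, and $Q(y\pm h)$ have type $(-2n,\pm n)$. Since $B$ has type $(6,2n)$, the matrix $A$ has type $(6,0)$. From (4.1) and evenness, $\det A=BB^\vee$ and $A^\vee A=BB^\vee I$. Hence $A^\vee=\operatorname{adj}A$.

The possible poles are simple and lie in $\pm Y+\Lambda$. By (H1), the points of $\pm Y$ are distinct modulo $\Lambda$. The residue at $y\in Y$ is
$$v\mapsto\mu(y)\langle v,P(y-h)\rangle P(y+h),\qquad \mu(y)=B(y)\rho_\chi(y-h)-B(-y)\rho_\chi(y+h).$$
At the endpoints of $Y$ we have $\mu=0$, because $B(b_1)=B(b_2)=0$. At an interior cut where $\chi$ does not jump, $\mu=0$ by (2.2). The poles in $-Y$ are determined by $A^\vee=\operatorname{adj}A$.

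**(b)** Put
$$z=s+h,\quad z'=s-h,\quad u=P(z),\quad u'=P(z'),\quad\mu=\mu(s).$$
Passing to $\chi^{s+}$ adds $\mu/B(-s)$ to $\rho_\chi(z)$. Passing to $\chi^{s-}$ adds $-\mu/B(s)$ to $\rho_\chi(z')$. By (3.1), the ratios $r_\pm=D[\chi^{s\pm}]/D[\chi]$ are
$$r_+=1+\frac{\mu k(z)}{B(-s)},\qquad r_-=1-\frac{\mu k(z')}{B(s)}.$$

Since $A_{-1}v=\mu\langle v,u'\rangle u$, both $A(y)u'$ and $\langle u,A(y)v\rangle$ are regular at $s$. Inserting (3.3) in (4.2) gives
$$A_0u'=\big(B(s)-\mu k(z')\big)u=B(s)r_-\,u,\tag{4.3}$$
$$\langle u,A_0v\rangle=\big(B(-s)+\mu k(z)\big)\langle u',v\rangle=B(-s)r_+\langle u',v\rangle.\tag{4.4}$$
Therefore
$$\det A_0\cdot\langle u',v\rangle=\langle A_0u',A_0v\rangle=B(s)B(-s)r_+r_-\langle u',v\rangle.$$
Since $u'\neq0$, this proves (b).

**(c)** Let $M$ be the matrix of Lemma 6 for $m=\mu/B(-s)$. By (4.4), $MA_0v=\mu\langle u',v\rangle u=-A_{-1}v$. So $M=M_s$, and (c) follows from Lemma 6 and (4.1).

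**(d)** Let $(z,m,r)$ and $(\bar z,\bar m,\bar r)$ be the data of Lemma 6 for the two moves. By (3.1), the left side equals
$$1-\frac{m\bar m}{r\bar r}[2z][2\bar z]K_\chi(z,\bar z)^2.$$
By (3.2),
$$\operatorname{tr}(M_sM_t)=-\frac{m\bar m}{r\bar r}[z\pm\bar z]^2K_\chi(z,\bar z)^2.$$
This proves (d). The number of factors of $B$ affected only the type of $A$. ∎

## 5. Proof of Theorem 2

Take $\chi=\chi_s$ with $s$ regular, and keep the notation of Section 4. Then $r_\pm=D(s\pm1)/D(s)$, and
$$\Omega:=\langle u,u'\rangle=[2s][1]K_s(z,z')\neq0.$$

Since $A^\vee=\operatorname{adj}A$, the functions $\langle u,Au\rangle$ and $\langle u',Au'\rangle$ are odd. They are regular at $s$, hence entire, and so lie in $[2y]E_1$. In the basis $(u,u')$ we therefore have
$$A(y)=\begin{pmatrix}a(-y)&-[2y]\tilde F(y)\\ [2y]F(y)&a(y)\end{pmatrix},\qquad F,\tilde F\in E_1,\tag{5.1}$$
where
$$\Omega a=\langle u,Au'\rangle,\qquad \Omega[2y]F=\langle u,Au\rangle,\qquad\Omega[2y]\tilde F=\langle u',Au'\rangle.$$

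By (4.3), $a$ vanishes at $s$. Its only possible pole modulo $\Lambda$ is a simple one at $-s$. Thus
$$G(y):=a(y)\frac{[y+s]}{[y-s]}\in\Theta_6(-2s).$$
Set $G_s=G$ and $F_s=F$.

**(a)** Taking the determinant in (5.1) gives
$$GG^\vee+[2y]^2F\tilde F=BB^\vee.\tag{5.2}$$
Equations (4.3) and (4.4) give
$$[2s]F(s)=-B(-s)r_+,\qquad[2s]\tilde F(s)=-B(s)r_-.\tag{5.3}$$
In particular $F(s)\ne0$. Setting $y=s$ in (5.2) proves (2.7).

**(b)** Hats denote objects at the cut $s+1$. Apply Lemma 6 at $z$. Then $\hat u'=u/r_+$. Since $\hat\Omega\ne0$, the vector $\hat u$ is a nonzero multiple of $u'+\lambda_0u$ for some $\lambda_0$. Also $Mu=0$ and $Mu'=\lambda_1u$ for some $\lambda_1$. Put
$$\phi(x)=\lambda_1\big(\zeta(x-z)-\zeta(x+z)\big)-\lambda_0.$$
Then
$$\hat A(y)u=R(y+h)A(y)u=\big(a(-y)+[2y]F(y)\phi(y+h)\big)u+[2y]F(y)(u'+\lambda_0u).$$

Compare this with the second column of (5.1) at $s+1$. We find that $\tilde F_{s+1}$ is a nonzero multiple of $F_s$, and that
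$$\hat a(y)=a(-y)+[2y]F(y)\phi(y+h).$$
Multiplying by $[y-s][y+s+1]=[(y+h)\pm z]$ gives (2.8), with $C_s(x)=[x\pm z]\phi(x)\in E_1$. Equations (5.2) and (5.3) at $s+1$ give (2.9) and $F_s(s+1)\ne0$.

**(c)** The required values of $D$ are positive. In the sum (2.3) for $K_s(z,z')$, only sets $S$ avoiding $z$ and $z'$ contribute. The term of such a set is
$$\frac{W(S\cup\{z'\})}{w(z')}\prod_{t\in S}\chi_s(t)\frac{[z\pm t]}{[z'\pm t]}.$$
The last quotient is a Möbius function of $\wp(t)$ that sends $\wp(z)$ to $0$ and $\wp(z')$ to $\infty$. These two points are adjacent on the circle, so all other sites go to a single open ray from the origin. Hence all nonzero terms have the same argument.

There is a nonzero term. For $\xi>0$ this follows from $N-2\ge n-1$. For $\xi=0$ and $s\ge s_0$, at least $n-1$ sites lie below $z'$. ∎

### Values at half-periods

By (2.1),
$$P(\omega-h)=\varepsilon^nP(\omega+h),\quad Q(\omega-h)=\varepsilon^{-n}Q(\omega+h),\quad B(\omega)=\varepsilon^{2n}B(-\omega).$$
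So (4.1) gives $A(\omega)=\varepsilon^{-n}B(\omega)I$, and hence
$$G_s(\omega)=\varepsilon^{-n}B(\omega)\frac{[\omega+s]}{[\omega-s]}.\tag{5.4}$$

### Proof of Proposition 4, except for $f_s$ and $g_s$

(a) The weight is supported on $z_1,\dots,z_n$, so Lagrange interpolation gives the reproducing kernel. The values of $D$ follow from the definition and (3.1).

The pair $(\Pi,0)$ is one of the scalar pairs in Lemma 5. We may therefore take $P=(\Pi,*)$ and $Q=(0,1/\Pi)$. Then $u'$ is parallel to $Q$, and (4.1) gives $\tilde F=0$ and
$$a(y)=B(-y)\frac{\Pi(y-h)}{\Pi(y+h)}=B(-y)\frac{[y-b_1][y-s]}{[y+b_1][y+s]}.$$
This is the formula for $G_s$. For $F_s$, insert
$$\langle u,Q(x)\rangle=\Pi(z)/\Pi(x),\qquad\langle u,P(x)\rangle=[z\pm x]K_s(z,x)$$
in (4.2) to compute $\langle u,Au\rangle$.

(b) The site $z_1$ is occupied with mass $w(z_1)K(z_1,z_1)$, which gives $D(s)$. Formula (2.3) then gives $K_s(z_1,z_2)=K(z_1,z_2)/d$.

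The residue of $a(-y)$ at $s$ is $\mu\Omega$, where $\mu=(1-\xi)B(s)$. This gives $G(-s)$. Since $P(b_1-h)=u'$, equation (4.1) gives $A(b_1)u'=0$. So $G(b_1)=0$ and $\tilde F\propto[y\pm b_1]$. Here $\tilde F\neq0$ by (5.3), and (5.2) gives $F$.

The difference of two candidates for $G$ is $[2y]$ times an element of $\Theta_2(-2s)$ vanishing at $b_1$ and $-s$. That element is zero, because $b_1+s=1\notin\Lambda$. ∎

## 6. Proof of Theorem 1(a) and (b)

Assume (H2). Apply (2.1) to $[y-b_6]/[y-s]$ and to $G$. Then (5.4) becomes
$$G(\omega)=\varepsilon^{-\nu-s}V(\omega),\qquad G(-\omega)=\varepsilon^{s-\nu}V(\omega).\tag{6.1}$$

### Construction of $f_s$ and $g_s$

Consider pairs $(\alpha,\beta)$ with $\alpha\in E_{n-2}$ and $\beta$ even of type $(2-2n,0)$. We require $\beta$ to have at most simple poles, all in $\pm Y^\circ+\Lambda$. Such pairs form a space of dimension $(n-1)+(N-n+1)=N$. Impose the $N-1$ linear conditions
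$$\beta(b_6)=0,\qquad\operatorname{Res}_y\beta=-B(y)\rho_\chi(y-h)\alpha(y)\quad(y\in Y^\circ,\ y\ne s).\tag{6.2}$$
Choose a nonzero solution and put
$$\Phi(y)=\beta(y)P(y-h)+B(y)\alpha(y)Q(y-h).$$
This function is nonzero, has type $(2,n)$, and vanishes at $b_6$. By (4.1),
$$A(y)\Phi(y)=B(y)\Phi(-y).\tag{6.3}$$

The poles of $Q(y-h)$ at $b_1$ and $b_2$ are cancelled by $B$. For $y\in Y^\circ\setminus\{s\}$, the residue of $\Phi$ at $y$ vanishes by (6.2), and the residue at $-y$ is $\mu(y)\alpha(y)P(y+h)=0$. The residue at $s$ is parallel to $u'$, and the residue at $-s$ is parallel to $u$. Hence
$$f=\frac{[y+s]}{[y-b_6]}\langle u',\Phi\rangle\in\Theta_2(\nu-s),\qquad g=\frac{[y-s]}{[y-b_6]}\langle u,\Phi\rangle\in\Theta_2(\nu+s).$$
These are $f_s$ and $g_s$.

We have $\Omega\Phi=\langle u,\Phi\rangle u'-\langle u',\Phi\rangle u$. By (5.1), the two components of (6.3) are therefore
$$Gg-Vg^\vee=[2y]Ff,\qquad G^\vee f-Vf^\vee=-[2y]\tilde Fg.\tag{6.4}$$

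The functions $f,g$ are not both zero. Since $F\ne0$, the first equation forces $g\neq0$. If $D(s-1)\ne0$, then $\tilde F\ne0$, and the second forces $f\ne0$.

In the remaining case $(\xi,s)=(0,s_0)$, the first equation gives
$$G(b_j)g(b_j)=[2b_j]F(b_j)f(b_j),\qquad 2\le j\le5,$$
with $G(b_j)\neq0$. As $g$ has only two zeros, $f\ne0$. The second equation at $y=b_1$ gives $f(b_1)=0$, so $f\propto[y-b_1][y+b_6]$. The last display then gives the values $g(b_j)$. This completes the proof of Proposition 4.

### The equations

**Lemma 7.** *Let $0\ne\gamma\in\Theta_2(\kappa)$ with $[\kappa]\ne0$. Let $H_1,H_2$ be entire functions with $\gamma^\vee H_1=\gamma H_2$, and suppose $H_1(\omega)=\varepsilon^\kappa H_2(\omega)$ at every half-period. Then $\gamma$ divides $H_1$.*

*Proof.* Since $[\kappa]\ne0$, a common zero of $\gamma$ and $\gamma^\vee$ must be a half-period $\omega$, and it is a simple zero. So we need only show $H_1(\omega)=0$ at such a point.

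Quasi-periodicity gives $\gamma'(\omega)=\varepsilon^\kappa\gamma'(-\omega)\ne0$. Differentiating $\gamma^\vee H_1=\gamma H_2$ at $\omega$ now gives $-H_1(\omega)=\varepsilon^\kappa H_2(\omega)=H_1(\omega)$. ∎

Let $s$ and $s+1$ be regular, and put $e(y)=[y-s][y-s-1]$. The function $e\hat fg^\vee$ lies in $\Theta_6(0)$, so
$$e\hat fg^\vee-e^\vee\hat f^\vee g=[2y]Z\quad\text{for some }Z\in E_1.$$

Recall that $\tilde F_{s+1}\propto F$. Modulo $[2y]F$, equations (6.4) and (2.8) give
$$V^\vee g\equiv G^\vee g^\vee,\qquad V^\vee\hat f\equiv\hat G\hat f^\vee,\qquad e\hat G\equiv e^\vee G^\vee.$$
Therefore $V^\vee[2y]Z\equiv(e\hat G-e^\vee G^\vee)\hat f^\vee g^\vee\equiv0$. In other words, $F$ divides $V^\vee Z$.

Suppose $Z$ were not a multiple of $F$. Then they would span $E_1$ and have no common zero, so $F$ would divide $V^\vee$. This is impossible: by (H2), no two zeros of $V$ sum to zero modulo $\Lambda$. Thus there are constants $c,c'$ with
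$$e\hat fg^\vee-e^\vee\hat f^\vee g=c[2y]F=c'[2y]\tilde F_{s+1}.$$

Multiply this by $f$, and separately by $\hat g$, and use (6.4):
$$g^\vee\,(ef\hat f+cV)=g\,(e^\vee f\hat f^\vee+cG),$$
$$\hat f^\vee\,(e^\vee g\hat g+c'V)=\hat f\,(eg^\vee\hat g+c'\hat G^\vee).$$
Here $e\hat f$ has type $(4,\nu+s)$, and $e^\vee g$ has type $(4,\nu-s-1)$. By (2.1) and (6.1), Lemma 7 applies to both identities. We obtain
$$g\mid ef\hat f+cV,\qquad\hat f\mid e^\vee g\hat g+c'V.\tag{6.5}$$

If $x+x'=\nu+s$, then $U(x')=V(x')e(x)$. So both sides of (2.4) equal $-cV(x)V(x')$. If $x+x'=\nu-s-1$, then $U(x')=V(x')e(-x)$. So both sides of (2.5) equal $-c'V(x)V(x')$.

In the case of a double zero, (6.5) shows that the difference of the two sides vanishes to second order. The limiting equations therefore hold too. This proves (a).

### The ratio formula

Rescaling $f$ and $g$ in (6.4) rescales $F$ and $\tilde F$ by reciprocal factors. So we may normalize $f,g$ as in (b) without changing $F\tilde F$.

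For $\gamma\in\Theta_2(\nu+s)$, the function $L\gamma=(G\gamma-V\gamma^\vee)/[2y]$ is entire by (6.1). For $\gamma=[y-x][y-x']$ we have
$$(L\gamma)(x)=-[\nu+s]V(x).$$
This is immediate when $[2x]\ne0$, and follows for all $x$ by continuity.

Now $F=Lg/f$, so we know $F$ at the zeros $x,x'$ of $g$. Interpolation in $E_1$ gives
$$F(s)=F(x)\frac{[s\pm x']}{[x\pm x']}+F(x')\frac{[s\pm x]}{[x'\pm x]}=-\Psi_s(g,f).$$
This also holds at a double zero. Indeed, the element of $E_1$ interpolating $L\gamma/f$ at the zeros of $\gamma$, counted with multiplicity, depends continuously on $\gamma$ near $g$.

The same argument with the second equation of (6.4) gives $\tilde F(s)=\Psi_s(f,g)$. By (5.3), $r_+r_-=[2s]^2F(s)\tilde F(s)/(B(s)B(-s))$. This proves (2.6). ∎

## 7. Proof of Theorem 1(c)

We prove the required nonvanishing at one real parameter point, then extend it by analyticity.

Take $\xi=0$ and $-b_1$ large and positive. Choose generic real $b_3,b_4,b_5$ near $b_1/2$, so that $b_6>b_2+1$. Let $[x]=\sigma(x)$ for a very large square lattice with a real period. On the range we use, $[x]$ has the sign of $x$, and $[x\pm y]$ has the sign of $x^2-y^2$.

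Then (H1) and (H2) hold, $B(\pm y)>0$ on $Y^\circ$, and $B'(b_1)<0$. The ensemble is positive, so every $s\in Y^\circ$ with $s\ge s_0$ is regular.

**Lemma 8.** *At this point, for $n\geq2$ and $s_0\le s\le b_2-2$, the solution of (6.2) is unique up to a scalar, and $g_s(v_i)\ne0$ for all $i$.*

*Proof.* The system (6.2) is real; take any nonzero real solution. Let $T=\{y\in Y^\circ:y<s\}$, so $|T|\ge n-1$. Modulo $\Lambda$, the poles of $\beta$ lie in $\pm(T\cup\{s\})$.

If $\alpha=0$, then $\beta[x\pm s]/[x\pm b_6]\in\Theta_{2-2n}(0)=0$, a contradiction. So $\alpha\ne0$. Since $\alpha\in E_{n-2}$, it cannot vanish on all of $T$.

*Step 1: values of $\alpha$ and $\beta$.* For $d\in\{b_1,\dots,b_6,s+1\}$, apply the residue rule to
$$\frac{[2x]\alpha(x)\beta(x)[x\pm s]}{[x\pm b_6][x\pm d]}.$$
Its poles lie at $\pm T$ and $\pm d$. The residue at $y\in T$ is
$$-[2y]B(y)\rho(y-h)\alpha(y)^2\frac{[y\pm s]}{[y\pm b_6][y\pm d]}.$$
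These residues have a common sign and are not all zero. So the residue at $d$ is nonzero and has the opposite sign. This gives
$$\alpha(b_1)\beta(b_1)>0,\qquad\beta(b_j)\ne0\ \ (2\le j\le5),\qquad\alpha(b_6)\ne0,\qquad\alpha(s+1)\neq0.$$
Since every nonzero real solution has $\beta(b_3)\ne0$, the solution space is one-dimensional.

*Step 2: pairings with $u$.* Let $x=b_j-h$ with $j\le5$. The terms of (2.3) for $K_s(z,x)$ have a common sign, and any set of $n-1$ sites below $s$ avoiding $z_1$ gives a nonzero term. Also $[z\pm x]\ne0$, because $s\le b_2-2$. By (3.2), $\langle u,P(b_j-h)\rangle\ne0$.

Next apply the residue rule to
$$\frac{[2x]\langle u,P(x)\rangle\langle u,Q(x)\rangle}{[x\pm z][x\pm(b_6+h)]}.$$
This function is regular at $z$. Its residues at the sites below $s$ are nonnegative, and the one at $z'$ is positive because $\Omega\neq0$. Hence $\langle u,Q(b_6+h)\rangle\ne0$.

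*Step 3: the points $v_1,\dots,v_6$.* By the definition of $\Phi$,
$$\Phi(b_1)=\big(\beta(b_1)-B'(b_1)\alpha(b_1)\big)P(b_1-h),$$
$$\Phi(b_j)=\beta(b_j)P(b_j-h)\ \ (2\le j\le5),\qquad\Phi(-b_6)=B(-b_6)\alpha(b_6)Q(b_6+h).$$
Steps 1 and 2 show that $g(v_i)\ne0$ for $i\le6$.

*Step 4: the points $v_7,v_8$.* Since $g(\nu+s-y)=g(y)$, we must show $g(s)g(s+1)\ne0$. First,
$$\langle u,\Phi(s+1)\rangle=B(s+1)\alpha(s+1)\ne0.$$
Now suppose $g(s)=0$. Then $\Phi$ has no pole at $s$, so the residue condition in (6.2) also holds at $y=s$. The odd elliptic function $[2x]\alpha\beta/[x\pm b_6]$ then has poles only at $\pm(T\cup\{s\})$. Its residues there are nonnegative and not all zero, contradicting the residue rule. ∎

The parameter space consists of $b_1,b_3,b_4,b_5$ and an oriented basis of $\Lambda$, and it is connected. The Gaussian factor in $[x]$ does not affect which quantities vanish.

Normalize $(P,Q)$ by its value at $x_0$. The linear systems defining $(P,Q)$ and $(\alpha,\beta)$ have full rank at our real point. By Cramer's rule, $D(s)$, $K_s(z,z')$ and a choice of the values $g_s(v_i)$ are meromorphic in the parameters and rational in $\xi$. They are finite and nonzero at the real point with $\xi=0$. Also, $D(s_0-1)$ is a polynomial in $\xi$ that equals $1$ at $\xi=1$.

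Hence, off a proper analytic subset, the following holds for $\xi=0$ and all but finitely many other $\xi$: the cuts $s_0\le s\le b_2-2$ are regular, and $g_s$ has no common zero with $U$. Equivalently, $g_s$ has no common zero with $eV$.

We may also assume
$$\nu-s-1-v_i-v_j\notin\Lambda\qquad\text{for all }i,j.\tag{7.1}$$
To see this, write $s=k-b_1$ with $n\le k\le N-2$. The expression is a nonconstant function of the parameters unless one of $v_i,v_j$ is $b_1$ and the other is $-b_6$, $\nu$ or $\nu-1$. In those cases it equals $n-k-1$, $-k-1$ or $-k$. None of these lies in $\Lambda$, by (H1).

It remains to deduce the conclusions of (c).

*No common zeros.* If $g=[y-x][y-x']$, then $F(x)f(x)=-[\nu+s]V(x)\neq0$, and likewise at $x'$. So $f$ and $g$ have no common zero.

*Equation (2.4).* The coefficients $f(x)U(x')$ and $f(x')U(x)$ are nonzero. Evaluations at $x$ and $x'$ are independent on $\Theta_2(\nu-s-1)$, because $[2s+1]\ne0$. At a double zero, the same is true of the value and the derivative. Thus (2.4) is a nontrivial linear condition on a two-dimensional space, and it determines $\hat f$ up to a scalar.

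*Equation (2.5).* In (6.5) we have $c\neq0$. Otherwise $g$ would divide $\hat f$, which is impossible because $[2s+1]\ne0$. It follows that $\hat f$ and $g$ have no common zero. By (7.1), $U$ does not vanish at both zeros of $\hat f$. So (2.5) is also a nontrivial linear condition, and it determines $\hat g$ up to a scalar. ∎

## 8. The $q$-Racah and $q$-Hahn ensembles as limits

Let one period tend to infinity, choosing the Gaussian factor so that $[x]$ tends to a multiple of $q^{-x/2}-q^{x/2}$, with $0<q<1$. Then let $b_5\to+\infty$ and $b_6\to-\infty$ with their sum fixed. We have
$$\frac{B(y)}{[b_5][b_6]}\longrightarrow\prod_{r=1}^4[y-b_r],$$
and only the constraint $b_1+b_2=N$ remains. The factor $[z\pm z']$ becomes proportional to $(q^z+q^{-z})-(q^{z'}+q^{-z'})$. This is the $q$-Racah ensemble of [DK].

Next let $b_1\to-\infty$, keeping $N$, $\alpha=q^{-b_1-b_4}$ and $\beta=q^{-b_2-b_3}$ fixed. The interaction becomes proportional to $\prod(q^{-z}-q^{-z'})^2$, and (2.2) gives
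$$\frac{w(z_{l+2})}{w(z_{l+1})}\longrightarrow\frac1{\alpha\beta q}\cdot\frac{(1-\alpha q^{l+1})(1-q^{l-N+1})}{(1-q^{l+1})(1-\beta^{-1}q^{l-N+1})}.$$
This is the $q$-Hahn weight of [K] on $\{0,\dots,N-1\}$.

Each $D[\chi]$ is a ratio of finite sums, so it converges in both limits. The gap probabilities of [K] and [DK] are therefore limits of the case $\xi=0$ of the function computed in Theorems 1 and 2.
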